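\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathcal{I}^{\delta}}
\newcommand{\dx}{\,dx}
\newcommand{\ds}{\,ds}
\DeclareMathOperator{\dv}{div}

\title{A short proof of slow motion for the nonlocal Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murray and Rinaldi proved that well--prepared solutions of the nonlocal Allen--Cahn equation remain near a volume--constrained local perimeter minimizer for times of order $\e^{-1}$. We show that this theorem follows in a few lines from the energy identity, with no assumption on the interface. We also give an elementary proof of the second--order energy estimate on which the earlier proofs rest, including its sharp constant. It uses Young's inequality and the coarea formula in place of rearrangements, one--dimensional asymptotics and regularity theory. Together, the two arguments extend slow motion near any local minimizer to times $o(\e^{-3})$, in Lipschitz domains of any dimension. The Cahn--Hilliard equation is also treated.
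\end{abstract}

\section{Introduction}

This paper concerns the speed of phase boundaries in the nonlocal Allen--Cahn equation
\begin{equation}\label{NLAC}
\begin{cases}
\partial_t u_\e=\e^2\Delta u_\e-W'(u_\e)+\e\lambda_\e&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u_\e=0&\text{on }\partial\Omega\times(0,\infty),\\
u_\e=u_{0,\e}&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
The domain $\Omega\subset\R^n$ is bounded and has unit volume, the potential $W\ge0$ has wells at $\pm1$, and the multiplier $\lambda_\e=\e^{-1}\int_\Omega W'(u_\e)\dx$ keeps the mass $\int_\Omega u_\e\dx$ equal to a given $m\in(-1,1)$. The model is due to Rubinstein and Sternberg \cite{RS}. On the time scale $\e^{-2}$ its interfaces follow volume--preserving mean curvature flow \cite{BS,CHL}.

For the Allen--Cahn equation on an interval, exponentially slow motion was established by Carr and Pego \cite{CP} and by Fusco and Hale \cite{FH}. Bronsard and Kohn \cite{BK1} found a variational approach, later refined by Grant \cite{Grant}: a solution with little energy to spend cannot move far. The energy in question is
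\[
G_\e[u]:=\int_\Omega\frac1\e W(u)+\frac\e2|\nabla u|^2\dx .
\]
We set $\E_\e[u]:=G_\e[u]$ if $u\in H^1(\Omega)$ has mass $m$, and $\E_\e[u]:=\infty$ otherwise. By \cite{Modica,Sternberg}, the $\Gamma$--limit of $\E_\e$ is finite only at functions $u_E:=1-2\chi_E$ with $|E|=r_0:=(1-m)/2$, where it equals\footnote{In \cite{MR} the surface tension is written as $2\int_{-1}^1\sqrt W$, which is its value for the gradient term $\e|\nabla u|^2$. We use the value that matches $G_\e$. This has no bearing on Theorem \ref{main}.}
\[
\E_0[u_E]:=\sigma P(E;\Omega),\qquad \sigma:=\int_{-1}^1w(s)\ds,\qquad w:=\sqrt{2W}.
\]

In higher dimensions, slowly moving solutions with nearly spherical interfaces were obtained by spectral and energy methods; see \cite{ABF}. Murray and Rinaldi \cite{MR} considered general data that satisfy
\begin{equation}\label{conv}
u_{0,\e}\to u_{E_0}\quad\text{in }L^1(\Omega)\text{ as }\e\to0^+
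\end{equation}
and
\begin{equation}\label{prepared}
\E_\e[u_{0,\e}]\le\E_0[u_{E_0}]+C\e ,
\end{equation}
where $E_0$ is a volume--constrained local perimeter minimizer. Their main theorem \cite[Theorem 1.8]{MR} says that $u_\e(t)\to u_{E_0}$ in $L^1(\Omega)$, uniformly for $0\le t\le M\e^{-1}$. It assumes that $n\le7$, that $\partial\Omega$ is regular, and that the \emph{local isoperimetric function}
\begin{equation}\label{Idef}
\begin{gathered}
\Id(r):=\inf\{P(F;\Omega):F\subset\Omega,\ |F|=r,\ \alpha(E_0,F)\le\delta\},\\
\alpha(E_0,F):=\min\{|E_0\setminus F|,|F\setminus E_0|\},
\end{gathered}
\end{equation}
has a Taylor expansion at $r_0$. The proof rests on a lower bound for $\E_\e$ with error $O(\e)$, which comes from the rearrangement inequality and the weighted one--dimensional analysis of Leoni and Murray \cite{LM1}. The Taylor hypothesis was later removed in \cite{LM2}, by adding to this scheme a study of $\Id$ based on the regularity of perimeter minimizers.

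Our first theorem contains the main theorem of \cite{MR}. Its proof, in Subsection \ref{sec:short}, uses only the energy identity.

\begin{theorem}\label{main}
Assume \eqref{dom}--\eqref{w2} and let $E_0\subset\Omega$ be measurable. Let $u_{0,\e}\in L^\infty(\Omega)$ satisfy \eqref{conv} and $\E_\e[u_{0,\e}]\le A$ for some constant $A$ and all small $\e$. Let $u_\e$ solve \eqref{NLAC}. If $\e^2T_\e\to0$, then
\begin{equation}\label{slow}
\sup_{0\le t\le T_\e}\|u_\e(t)-u_{E_0}\|_{L^1}\to0\quad\text{as }\e\to0^+ .
\end{equation}
In particular, this holds with $T_\e=M\e^{-1}$ for every $M>0$.
\end{theorem}

The idea is to integrate $w(u_\e)|\partial_tu_\e|$ rather than $|\partial_tu_\e|$, which gains a factor $\e^{1/2}$. This estimate is classical: it gives compactness in time in Bronsard and Kohn \cite{BK2}; see also \cite{BS}. On the torus, for potentials of polynomial growth and data with converging energies, a statement like Theorem \ref{main} can be read off from the compactness results of Laux and Simon \cite[Section 2]{LS}. Bonforte, Maggi and Restrepo \cite[Section 1.2]{BMR} have also pointed out that the time interval in \cite{MR,LM2} shrinks to a point on the scale of mean curvature flow. What we add here is the observation that this one estimate replaces the entire second--order analysis in the proof of the theorem.

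Minimality does matter for longer times, and the energy estimate \cite[Theorem 1.6]{MR} has its own interest. We therefore give a short proof of it as well. Let $\kappa$ be the constant mean curvature of $E_0$ (the sum of the principal curvatures, see \eqref{kappa}), and put
\begin{equation}\label{Ckappa}
\begin{aligned}
\Psi(z)&:=\int_{-1}^zw\,\chi_{(-1,1)}\ds-\frac\sigma2(1+z),\\
C(\kappa)&:=\kappa P(E_0;\Omega)\int_{-1}^1\frac{\Psi}{w}\ds+\frac{\kappa^2\sigma^2}{8W''(1)} .
\end{aligned}
\end{equation}

\begin{theorem}\label{energy}
Assume \eqref{dom}--\eqref{w2} and let $E_0$ be a volume--constrained local perimeter minimizer with $|E_0|=r_0$.
\begin{enumerate}
\item[(i)] There are $\delta,C>0$ such that, for all $\e>0$ and all $u$ with $\|u-u_{E_0}\|_{L^1}\le2\delta$,
\begin{equation}\label{lower}
\E_\e[u]\ge\E_0[u_{E_0}]-C\e+\frac\e2\int_{\{|u|>1\}}|\nabla u|^2\dx .
\end{equation}
\item[(ii)] Any real $C>C(\kappa)$ may be used in \eqref{lower}, provided $\delta$ and $\e$ are small enough.
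\end{enumerate}
\end{theorem}

The number $C(\kappa)$ is the sharp constant found in \cite{LM1}; see Remark \ref{compare}. Our proof is Modica's proof of the first--order bound \cite{Modica} with one change, which we have not seen elsewhere. In Young's inequality we lower the weight $w$ to $(w-K\e)_+$. This costs $O(\e)$ and leaves over the term $K\int_\Omega w(u)\dx$, which pays for the level sets of $u$ having the wrong volume.

Combining the two arguments, we get slow motion past the time scale $\e^{-2}$. The next theorem also contains the $L^2$ statement for global minimizers in \cite[Theorem 1.2]{MR}.

\begin{theorem}\label{long}
In the setting of Theorem \ref{energy}, let $u_{0,\e}\in L^\infty(\Omega)$ satisfy \eqref{conv} and \eqref{prepared}, and let $u_\e$ solve \eqref{NLAC}. If $\e^3T_\e\to0$, then
\[
\sup_{0\le t\le T_\e}\|u_\e(t)-u_{E_0}\|_{L^2}\to0\quad\text{as }\e\to0^+ .
\]
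\end{theorem}

There is a parallel result for the Cahn--Hilliard equation
\begin{equation}\label{CH}
\partial_tu_\e=-\Delta v_\e,\qquad v_\e=\e^2\Delta u_\e-W'(u_\e),\qquad
\partial_\nu u_\e=\partial_\nu v_\e=0\ \text{ on }\partial\Omega ,
\end{equation}
in the dual norm $\|\cdot\|_{X_2}$ of Subsection \ref{sec:flows}. It extends \cite[Theorem 1.4]{MR} from global to local minimizers.

\begin{theorem}\label{CHthm}
In the setting of Theorem \ref{energy}, let $u_{0,\e}$ satisfy \eqref{prepared} and $\|u_{0,\e}-u_{E_0}\|_{X_2}\to0$. Let $u_\e$ solve \eqref{CH} with initial datum $u_{0,\e}$. If $\e^2T_\e\to0$, then
\[
\sup_{0\le t\le T_\e}\|u_\e(t)-u_{E_0}\|_{X_2}\to0\quad\text{as }\e\to0^+ .
\]
\end{theorem}

The only geometric input for Theorems \ref{energy}--\ref{CHthm} is a one--sided bound on $\Id$, valid at every local minimizer.

\begin{theorem}\label{iso}
In the setting of Theorem \ref{energy}, for every $\theta>0$ there are $\delta,L>0$ such that
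\begin{equation}\label{isobound}
\Id(r)\ge P(E_0;\Omega)+\kappa(r-r_0)-\theta|r-r_0|-L(r-r_0)^2\quad\text{for all }r\in[0,1].
\end{equation}
\end{theorem}

Thus we do not need, and do not reprove, the finer properties of $\Id$ in \cite[Theorems 1.9 and 1.10]{MR}, whose role there is to verify the Taylor hypothesis.

Section 2 lists the assumptions and the standard facts that we use. Section 3 contains the proofs of Theorems \ref{main}--\ref{CHthm}. Theorem \ref{iso} is proved in Section 4, which does not depend on Section 3.

\section{Assumptions and Preliminaries}

We write $|E|$ for Lebesgue measure, and assume that $n\ge2$ and
\begin{align}
&\Omega\subset\R^n\text{ is open, bounded, connected and Lipschitz},\quad|\Omega|=1,\label{dom}\\
&W\in C^2(\R;[0,\infty)),\quad\{W=0\}=\{-1,1\},\quad W''(-1)=W''(1)>0,\label{w1}\\
&|W'(s)|\to\infty\text{ as }|s|\to\infty.\label{w2}
\end{align}
These conditions follow from those of \cite{MR}. They imply that $W$ is comparable to $(|s|-1)^2$ near the wells and that $W(s)/|s|\to\infty$ as $|s|\to\infty$. Hence there is $c_0>0$ such that
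\begin{equation}\label{c0}
w(s)\le c_0(1-|s|)\ \text{ on }[-1,1],\qquad \big||s|-1\big|\le c_0\,(w+W)(s)\ \text{ on }\R .
\end{equation}

The perimeter of $F$ in $\Omega$ is $P(F;\Omega):=|D\chi_F|(\Omega)$. It is lower semicontinuous under $L^1$ convergence. For $u\in W^{1,1}(\Omega)$ and Borel $g\ge0$, the coarea formula \cite[Theorem 3.40]{AFP} reads
\begin{equation}\label{coarea}
\int_\Omega g(u)|\nabla u|\dx=\int_\R g(s)P(\{u\le s\};\Omega)\ds .
\end{equation}

\begin{definition}
A set $E_0\subset\Omega$ of finite perimeter is a \emph{volume--constrained local perimeter minimizer} if $P(E_0;\Omega)\le P(F;\Omega)$ for all $F\subset\Omega$ with $|F|=|E_0|$ and $|F\Delta E_0|$ sufficiently small. We then abbreviate $P_0:=P(E_0;\Omega)$.
\end{definition}

\subsection{First Variation of Perimeter}

Fix $\xi\in C_c^\infty(\Omega;\R^n)$. For small $|t|$, the map $f_t(x):=x+t\xi(x)$ is a diffeomorphism of $\Omega$. If $F$ has finite perimeter in $\Omega$, with reduced boundary $\partial^*F$ and normal $\nu_F$, then
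\begin{align}
|f_t(F)|&=|F|+t\int_F\dv\xi\dx+O(t^2),\label{varV}\\
P(f_t(F);\Omega)&=P(F;\Omega)+t\,\Lambda(F)+O(t^2)P(F;\Omega),\label{varP}
\end{align}
where
\[
\Lambda(F):=\int_{\Omega\cap\partial^*F}(\dv\xi-\nu_F\cdot\nabla\xi\,\nu_F)\,d\HH^{n-1}.
\]
The terms $O(t^2)$ are uniform in $F$, since they come from expanding the Jacobians $\det\nabla f_t$ and $\det\nabla f_t\,|(\nabla f_t)^{-T}\nu_F|$ pointwise; see \cite[Chapter 17]{Maggi}. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} gives
\begin{equation}\label{resh}
|F_k\Delta F|\to0\ \text{ and }\ P(F_k;\Omega)\to P(F;\Omega)<\infty\quad\Longrightarrow\quad\Lambda(F_k)\to\Lambda(F).
\end{equation}

Let $E_0$ be as in Theorem \ref{energy}. Since $\Omega$ is connected and $0<|E_0|<1$, we have $D\chi_{E_0}\ne0$ in $\Omega$. We may therefore fix $\xi$ and define $\kappa$ by
\begin{equation}\label{kappa}
\int_{E_0}\dv\xi\dx=1,\qquad\kappa:=\Lambda(E_0).
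\end{equation}
This is the distributional mean curvature of $E_0$. We will not need its independence of $\xi$.

\subsection{Solutions and Gradient Flows}\label{sec:flows}

As in \cite{MR}, solutions of \eqref{NLAC} are weak solutions that are bounded on each $\Omega\times(0,T)$. If $\E_\e[u_{0,\e}]<\infty$, such a function solves a Neumann heat equation with bounded source and $H^1$ initial datum. So it lies in $H^1(0,T;L^2(\Omega))$, and the equation may be tested with $\partial_tu_\e$ \cite[Th\'eor\`eme 3.6]{Brezis}. The mass is constant, the multiplier drops out, and we get the energy identity. We use only the inequality
\begin{equation}\label{diss}
\int_0^t\|\partial_tu_\e\|_X^2\,d\tau\le\e\big(\E_\e[u_{0,\e}]-\E_\e[u_\e(t)]\big)\quad\text{for all }t\ge0,
\end{equation}
with $X=L^2(\Omega)$.

Let $X_2$ be the space of $f\in(H^1(\Omega))'$ that vanish on constants, with the norm $\|f\|_{X_2}:=\sup\{\langle f,\varphi\rangle:\|\nabla\varphi\|_{L^2}\le1\}$. Solutions of \eqref{CH} are understood to have the properties used in \cite{MR}: they lie in $C([0,\infty);L^2(\Omega))$, conserve mass, and satisfy \eqref{diss} with $X=X_2$.

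For Theorem \ref{CHthm} only, we also use the standard compactness theorem \cite{Modica,FT}: if $\e_k\to0^+$ and $\sup_kG_{\e_k}[u_k]<\infty$, then $\{u_k\}$ is precompact in $L^1(\Omega)$.

\section{Energy Estimates and Slow Motion}

\subsection{Slow Motion for Data of Bounded Energy}\label{sec:short}

\begin{lemma}\label{move}
For every $\eta>0$ there is $C_\eta$, depending only on $\eta$ and $W$, such that every solution of \eqref{NLAC} with $\E_\e[u_{0,\e}]\le A$ satisfies
\[
\|u_\e(t)-u_{0,\e}\|_{L^1}\le\eta+C_\eta\,\e\sqrt{At}\,\big(\E_\e[u_{0,\e}]-\E_\e[u_\e(t)]\big)^{1/2}\quad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a primitive of $w$. The function $s\mapsto\Phi(s+\eta)-\Phi(s)$ is continuous, positive, and tends to infinity with $|s|$, so it has a minimum $c_\eta>0$. Counting the disjoint intervals of length $\eta$ that fit between two numbers $y$ and $z$, we get
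\[
|y-z|\le\eta+\frac\eta{c_\eta}|\Phi(y)-\Phi(z)| .
\]
By the chain rule, the Cauchy--Schwarz inequality and \eqref{diss},
\begin{align*}
\|\Phi(u_\e(t))-\Phi(u_{0,\e})\|_{L^1}&\le\int_0^t\!\!\int_\Omega\sqrt{2W(u_\e)}\,|\partial_tu_\e|\dx\,d\tau\\
&\le(2\e At)^{1/2}\,\e^{1/2}\big(\E_\e[u_{0,\e}]-\E_\e[u_\e(t)]\big)^{1/2}.
\end{align*}
The lemma follows with $C_\eta=\sqrt2\,\eta/c_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The energy is nonnegative, so it drops by at most $A$. By Lemma \ref{move},
\[
\sup_{0\le t\le T_\e}\|u_\e(t)-u_{E_0}\|_{L^1}\le\|u_{0,\e}-u_{E_0}\|_{L^1}+\eta+C_\eta A\,(\e^2T_\e)^{1/2}.
\]
Let $\e\to0^+$ and then $\eta\to0^+$.
\end{proof}

This completes the proof of the main theorem of \cite{MR}, since \eqref{prepared} bounds the initial energies.

\subsection{The Energy Estimate Near Local Perimeter Minimizers}

Throughout this subsection $\E_\e[u]<\infty$. We write
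\[
F_s:=\{u\le s\},\qquad d(s):=|F_s|-r_0,\qquad
\widetilde G_\e[u]:=G_\e[u]-\frac\e2\int_{\{|u|>1\}}|\nabla u|^2\dx ,
\]
so that the goal \eqref{lower} reads $\widetilde G_\e[u]\ge\sigma P_0-C\e$. The case $h=0$ of the next lemma is the Modica--Mortola inequality.

\begin{lemma}\label{shift}
Let $h:\R\to\R$ be a Borel function with $h(u)\in L^2(\Omega)$, and let $g:=(w-\e h)_+$. Then
\[
\widetilde G_\e[u]\ge\int_{-1}^1g(s)P(F_s;\Omega)\ds+\int_\Omega h(u)w(u)\dx-\frac\e2\int_\Omega h(u)^2\dx .
\]
\end{lemma}

\begin{proof}
We have
\[
\frac W\e=\frac{(w-\e h)^2}{2\e}+hw-\frac\e2h^2\ge\frac{g^2}{2\e}+hw-\frac\e2h^2 .
\]
On $\{|u|\le1\}$ use $\frac1{2\e}g(u)^2+\frac\e2|\nabla u|^2\ge g(u)|\nabla u|$, and elsewhere discard $g(u)^2$. Integrate and apply \eqref{coarea}.
\end{proof}

Next we control the level sets. The first inequality below is \cite[Proposition 2.8]{MR}; we repeat its short proof.

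\begin{lemma}\label{levels}
For every $s\in(-1,1)$,
\[
2\alpha(E_0,F_s)\le\|u-u_{E_0}\|_{L^1}\qquad\text{and}\qquad
w(s)|d(s)|\le c_0^2\int_\Omega(w+W)(u)\dx .
\]
\end{lemma}

\begin{proof}
The function $|u-u_{E_0}|$ is at least $1-s$ on $F_s\setminus E_0$ and at least $1+s$ on $E_0\setminus F_s$. This gives the first inequality.

For the second, the mass constraint yields $2d(s)=\int_\Omega(u-u_{F_s})\dx$. Where $u\,u_{F_s}\ge0$, we have $|u-u_{F_s}|=||u|-1|$. At the remaining points $u$ lies between $0$ and $s$, so $|u-u_{F_s}|\le2$ and $1-|s|\le1-|u|$. In both cases $(1-|s|)|u-u_{F_s}|\le2||u|-1|$. Therefore
\[
(1-|s|)\,|d(s)|\le\int_\Omega\big||u|-1\big|\dx,
\]
and we conclude by \eqref{c0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy} (i)]
Theorem \ref{iso} with $\theta=1$ provides $\delta,L_1>0$ such that $\Id(r)\ge P_0-L_1|r-r_0|$ on $[0,1]$. Let $\|u-u_{E_0}\|_{L^1}\le2\delta$. By Lemma \ref{levels} and \eqref{Idef},
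\[
P(F_s;\Omega)\ge P_0-L_1|d(s)|\quad\text{for all }s\in(-1,1).
\]
Since $\widetilde G_\e[u]\ge\e^{-1}\int_\Omega W(u)\dx$, we may assume that
\begin{equation}\label{B}
\int_\Omega W(u)\dx\le B\e,\qquad B:=\sigma P_0+1 .
\end{equation}
Take $h$ to be the constant $K:=2L_1c_0^2$. Then $w-K\e\le g\le w$, and Lemma \ref{levels} gives
\begin{align*}
\int_{-1}^1g(s)P(F_s;\Omega)\ds&\ge P_0(\sigma-2K\e)-L_1\int_{-1}^1w|d|\ds\\
&\ge P_0(\sigma-2K\e)-K\int_\Omega w(u)\dx-KB\e .
\end{align*}
When this is inserted in Lemma \ref{shift}, the integrals of $w(u)$ cancel. We are left with
\[
\widetilde G_\e[u]\ge\sigma P_0-\big(2KP_0+KB+\tfrac12K^2\big)\e .\qedhere
\]
\end{proof}

Part (i) is all that the slow motion results require. For the sharp constant we choose $h$ so that it also cancels the linear term in \eqref{isobound}.

\begin{proof}[Proof of Theorem \ref{energy} (ii)]
Fix $\theta>0$, take $\delta,L$ from Theorem \ref{iso}, and let $\|u-u_{E_0}\|_{L^1}\le2\delta$. For small $\e$ we may again assume \eqref{B}. All error terms below refer to $\e\to0^+$ with $\theta$ fixed, and are uniform in such $u$. By \eqref{B} we have $\int_\Omega(w+W)(u)\dx=O(\sqrt\e)$. Lemma \ref{levels} then gives $|d|\le\min\{1,O(\sqrt\e)/w\}$, so that
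\begin{equation}\label{dsmall}
\int_{-1}^1|d|\ds=o(1).
\end{equation}

\noindent\textbf{Step 1: the choice of $h$.}
Set
\[
h_0:=\frac{\kappa\Psi}{w}\ \text{ on }\R\setminus\{\pm1\},\qquad h_0(\pm1):=\mu:=\frac{|\kappa|\sigma}{2\sqrt{W''(1)}} .
\]
Since $\Psi(\pm1)=0$ and $\Psi'(\pm1)=-\sigma/2$, the function $h_0^2$ is continuous. Away from the wells, $h_0^2/W=\kappa^2\Psi^2/(2W^2)$ is bounded, because $\Psi$ grows linearly. So for every $\eta>0$ there is $C'_\eta$ with $h_0^2\le\mu^2+\eta+C'_\eta W$, and \eqref{B} implies
\begin{equation}\label{hnorm}
\|h_0(u)\|_{L^2}\le\mu+o(1).
\end{equation}
By Fubini's theorem and the mass constraint,
\[
\int_{-1}^1w(s)|F_s|\ds=\int_\Omega\Big(\sigma-\frac\sigma2(1+u)-\Psi(u)\Big)\dx=\sigma r_0-\int_\Omega\Psi(u)\dx .
\]
Hence
\begin{equation}\label{linear}
\kappa\int_{-1}^1w(s)d(s)\ds=-\int_\Omega h_0(u)w(u)\dx .
\end{equation}
We take $h:=h_0+K$, where now $K:=3\theta c_0^2$.

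\smallskip
\noindent\textbf{Step 2: the cancellation.}
By Lemma \ref{levels} and \eqref{dsmall}, for small $\e$,
\begin{equation}\label{rest}
\begin{aligned}
\int_{-1}^1w\,(\theta|d|+Ld^2)\ds&\le c_0^2\Big(2\theta+L\int_{-1}^1|d|\ds\Big)\int_\Omega(w+W)(u)\dx\\
&\le K\int_\Omega w(u)\dx+KB\e .
\end{aligned}
\end{equation}
On $[-1,1]$ we have $g\ge w-\e h$ and $|g-w|\le\e|h|=O(\e)$. Using \eqref{isobound} and \eqref{dsmall}, and then \eqref{linear} and \eqref{rest}, we find
\begin{align*}
\int_{-1}^1g(s)P(F_s;\Omega)\ds
&\ge P_0\int_{-1}^1(w-\e h)\ds+\int_{-1}^1w\,(\kappa d-\theta|d|-Ld^2)\ds-o(\e)\\
&\ge\sigma P_0-\e P_0\int_{-1}^1h\ds-\int_\Omega h(u)w(u)\dx-KB\e-o(\e).
\end{align*}
Lemma \ref{shift} and \eqref{hnorm} now give
\[
\widetilde G_\e[u]\ge\sigma P_0-\e\Big(P_0\int_{-1}^1h_0\ds+\frac12(\mu+K)^2+2KP_0+KB+o(1)\Big).
\]
The bracket equals $C(\kappa)+O(\theta)+o(1)$. Given $C>C(\kappa)$, choose first $\theta$ and then $\e$ small.
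\end{proof}

\begin{remark}\label{compare}\rm
The first--order functional of \cite{LM1}, for the potential $2W$, is $2\E_\e$, and their $(n-1)\kappa_u$ is our $\kappa$. If $z'=w(z)$ is the transition profile, an integration by parts gives
\[
\int_{-1}^1\frac\Psi w\ds=\int_\R\Psi(z)\,dt=-\int_\R2W(z)\,t\,dt-\frac\sigma2\int_\R(z-\operatorname{sgn}t)\,dt .
\]
With this identity, the second--order $\Gamma$--limit in \cite[Theorem 1.1]{LM1} becomes $-2C(\kappa)$. For example, $C(\kappa)=\kappa^2/18$ when $W(s)=\frac14(1-s^2)^2$. So part (ii) is the $\Gamma$--liminf inequality with the sharp constant. The matching upper bound is proved in \cite{LM1} and is not used here.
\end{remark}

\subsection{Slow Motion Near Local Perimeter Minimizers}

We follow the scheme of \cite{BK1}. Let $\delta$ be as in Theorem \ref{energy} (i). For either equation, \eqref{prepared} and \eqref{lower} show that
\begin{equation}\label{drop}
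\big(\E_\e[u_{0,\e}]-\E_\e[u_\e(t)]\big)+\frac\e2\int_{\{|u_\e(t)|>1\}}|\nabla u_\e(t)|^2\dx\le C\e
\end{equation}
at every time $t$ with $\|u_\e(t)-u_{E_0}\|_{L^1}\le2\delta$. Both terms on the left are nonnegative.

\begin{proof}[Proof of Theorem \ref{long}]
Suppose that \eqref{slow} fails. By \eqref{conv} and continuity in time, there are $\eta\in(0,\delta)$, a sequence $\e\to0^+$ and times $t_\e\le T_\e$ such that
\begin{equation}\label{exit}
\|u_\e(t_\e)-u_{E_0}\|_{L^1}=2\eta .
\end{equation}
Then \eqref{drop} holds at $t_\e$, and Lemma \ref{move} gives
\[
2\eta\le\|u_{0,\e}-u_{E_0}\|_{L^1}+\eta+C\,C_\eta(\e^3T_\e)^{1/2}\to\eta .
\]
This contradiction proves \eqref{slow}.

To pass to $L^2$, take any times $t_\e\in[0,T_\e]$ and set
\[
y_\e:=|u_\e(t_\e)-u_{E_0}|,\qquad z_\e:=(|u_\e(t_\e)|-1)_+ .
\]
Then $z_\e\le y_\e\to0$ in $L^1$, and $\nabla z_\e$ is bounded in $L^2$ by \eqref{drop}. The Poincar\'e inequality and Rellich's theorem give $z_\e\to0$ in $L^2$. Since $y_\e\le2+z_\e$, we have $y_\e^2\le4y_\e+z_\e^2$, and so $y_\e\to0$ in $L^2$.
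\end{proof}

\begin{proof}[Proof of Theorem \ref{CHthm}]
By the compactness theorem in Subsection \ref{sec:flows}, a sequence of bounded energy that tends to $u_{E_0}$ in the $X_2$ norm also does so in $L^1$. In particular \eqref{conv} holds. At any time $t\le T_\e$ with $\|u_\e(t)-u_{E_0}\|_{L^1}\le2\delta$, the Cauchy--Schwarz inequality, \eqref{diss} and \eqref{drop} give
\begin{equation}\label{X2}
\|u_\e(t)-u_{E_0}\|_{X_2}\le\|u_{0,\e}-u_{E_0}\|_{X_2}+C(\e^2T_\e)^{1/2}.
\end{equation}
If \eqref{slow} failed, we could choose $t_\e$ as in \eqref{exit}. By \eqref{X2}, $u_\e(t_\e)$ would tend to $u_{E_0}$ in the $X_2$ norm, hence in $L^1$, contradicting \eqref{exit}. So \eqref{slow} holds, and for small $\e$ the bound \eqref{X2} applies to all $t\le T_\e$.
\end{proof}

\section{The Local Isoperimetric Function}

It remains to prove Theorem \ref{iso}. We correct the volume of a competitor with a fixed vector field. This is Almgren's volume--fixing variation (see \cite[Section 17.5]{Maggi}); a similar passage from a volume constraint to a penalty is made in \cite{AFM}. The use of Reshetnyak's theorem to pass to the limit in first variations is familiar from \cite{LuMo}.

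\begin{proof}[Proof of Theorem \ref{iso}]
\textbf{Step 1.} We claim that there is $\rho>0$ such that
\begin{equation}\label{near}
P(F;\Omega)\ge P_0+\kappa d-\theta|d|\quad\text{whenever }|F\Delta E_0|\le\rho,\text{ where }d:=|F|-r_0 .
\end{equation}
If not, there are sets $F_k$ with $|F_k\Delta E_0|\to0$ and
\begin{equation}\label{bad}
P(F_k;\Omega)<P_0+\kappa d_k-\theta|d_k|,\qquad d_k:=|F_k|-r_0\to0 .
\end{equation}
By local minimality, $d_k\ne0$ for large $k$. By \eqref{bad} and lower semicontinuity, $P(F_k;\Omega)\to P_0$. With $\xi$ as in \eqref{kappa}, it follows from \eqref{resh} that $\Lambda(F_k)\to\kappa$. Also $\int_{F_k}\dv\xi\dx\to1$.

By \eqref{varV}, for large $k$ the continuous function $t\mapsto|f_t(F_k)|-r_0$ has opposite signs at $t=\pm2|d_k|$. It therefore vanishes at some $t_k$ in between, and \eqref{varV} gives $t_k=-d_k+o(|d_k|)$. The sets $f_{t_k}(F_k)$ have volume $r_0$ and converge to $E_0$, since for large $k$
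\[
|f_{t_k}(F_k)\Delta E_0|\le2|F_k\Delta E_0|+|f_{t_k}(E_0)\Delta E_0|\to0 .
\]
Local minimality, \eqref{varP} and \eqref{bad} now yield
\[
P_0\le P(f_{t_k}(F_k);\Omega)=P(F_k;\Omega)-\kappa d_k+o(|d_k|)<P_0-\theta|d_k|+o(|d_k|),
\]
which is impossible for large $k$.

\smallskip
\noindent\textbf{Step 2.} Put $\delta:=\rho/4$ and $L:=4(P_0+|\kappa|)/\rho^2$. Let $\alpha(E_0,F)\le\delta$ and $d:=|F|-r_0$. If $|d|\le\rho/2$, then
\[
|F\Delta E_0|=2\alpha(E_0,F)+|d|\le\rho,
\]
and \eqref{near} applies. If $|d|>\rho/2$, then $P_0+\kappa d-Ld^2\le0\le P(F;\Omega)$. In both cases $P(F;\Omega)\ge P_0+\kappa d-\theta|d|-Ld^2$, which is \eqref{isobound}.
\end{proof}

\begin{remark}\rm
In \cite[Theorem 1.6]{MR} the number $\delta$ is prescribed, $\Id$ is assumed to have a Taylor expansion at $r_0$, and it is understood that $\Id(r_0)=P_0$. Under these hypotheses Theorem \ref{energy} holds with that same $\delta$. Indeed, the function $t\mapsto P(f_t(E_0);\Omega)-\Id(|f_t(E_0)|)$ has a local minimum at $t=0$, so $(\Id)'(r_0)=\kappa$. For every $\theta>0$, the bound \eqref{isobound} then holds near $r_0$ by differentiability, and on the rest of $[0,1]$ once $L$ is large. The proof of Theorem \ref{energy} uses nothing else about $\delta$.
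\end{remark}

\end{document}
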